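\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newenvironment{xpl}{\par\bigskip\noindent{\bf Key Example.}\ }{\hfill$\Box$\par\bigskip}
\newenvironment{proof}{\par\medskip\noindent{\bf Proof.}\ }{\hfill\rule{.5em}{1em}\par\medskip}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb{R}}
\begin{document}
\sloppy
\title{A Short Proof of LeBrun's Theorem on the\\ Scalar Curvature of Complex Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
LeBrun proved that a minimal K\"ahler surface carrying a Riemannian metric
of positive scalar curvature is ruled or is $\CP_2$, and hence also carries a
K\"ahler metric of positive scalar curvature. We deduce this from one
explicit path of Seiberg-Witten equations and one sum-of-squares identity.
The proof uses no invariants, chambers, or Kodaira dimension.
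\end{abstract}

\bigskip
Throughout, $(M,J)$ is a compact connected complex manifold of complex
dimension $2$, and $K=-c_1\in H^2(M,\R)$ is its canonical class. We call
$(M,J)$ {\em minimal} if it has no smooth rational curve of
self-intersection $-1$, {\em of K\"ahler type} if it carries some K\"ahler
metric, and {\em ruled} if it is a holomorphic $\CP_1$-bundle over a compact
Riemann surface. Our subject is the following result of LeBrun \cite{leb}.

\begin{thm}\label{main}
For a minimal surface $(M,J)$ of K\"ahler type, these three conditions are
equivalent:
\begin{description}
\item{(a)} some Riemannian metric on $M$ has positive scalar curvature;
\item{(b)} some K\"ahler metric on $(M,J)$ has positive scalar curvature;
\item{(c)} $(M,J)$ is ruled or is $\CP_2$.
\end{description}
\end{thm}

Yau \cite{yau} showed that (b) and (c) are equivalent, so the main issue is
(a)~$\Rightarrow$~(c). Building on work of Witten \cite{wit} and Kronheimer,
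LeBrun sets up a mod $2$ Seiberg-Witten invariant, analyzes its chambers
when $b^+=1$, and then treats Kodaira dimensions $2$, $1$ and $0$ in turn,
the last by passing to a K3 or torus cover. Friedman-Morgan \cite{FM} and
Brussee \cite{bru} extended the obstruction to non-minimal surfaces, using
the holomorphic description of the moduli spaces; Brussee's treatment, based
on nefness, is almost uniform in the Kodaira dimension. Liu \cite{liu} and
Ohta-Ono \cite{OO} obtained the symplectic analogue from the work of Taubes.

The proof below also rests on the Seiberg-Witten equations, but it is
simpler in three respects.

First, we perturb the equations by the closed forms $\lambda_t\omega-t\rho$,
where $\omega$ and $\rho$ are the K\"ahler and Ricci forms, $\lambda_t>0$,
and $0\le t\le1$. When (c) fails, these have positive square in cohomology,
so Stokes' theorem excludes reducible solutions for every metric at once.
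This replaces the theory of chambers and the division into Kodaira
dimensions. It applies even when $K=0$, so no covering is needed.

Second, a single identity shows that the solution at the K\"ahler end of the
path exists, is unique, and is transverse. No vortex equation has to be
solved, and no linearized operator has to be computed.

Third, less is quoted. The analysis uses only linear elliptic theory, the
implicit function theorem, and the finite-dimensional Sard theorem. It does
not call on the Sard-Smale theorem, unique continuation, the index theorem,
or any prior result on Seiberg-Witten moduli spaces. In place of the
Enriques-Kodaira classification we need only its first step, Mori's
description of the projective surfaces on which $K$ is not nef.

\section{Seiberg-Witten Equations}

The equations and their link with scalar curvature are due to Witten
\cite{wit}, and the compactness argument in Lemma \ref{cpt} is that of
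Kronheimer-Mrowka \cite{KM}. Perturbation by multiples of $\omega$ comes
from Taubes \cite{tau} and LeBrun \cite{leb}, whose normalizations
\cite{leb,leb2} we follow. Identity (\ref{key}) is a variant of the
Bogomolny-type identities of Bradlow \cite{bra} and Witten. Stabilizing a
Fredholm problem by finitely many parameters is a standard device; compare
the localized Euler class of Pidstrigatch-Tyurin, as developed in
\cite{bru}. For the linear facts on spinors recalled next, see \cite{mor}.

Let $g_0$ be a K\"ahler metric on $(M,J)$, with K\"ahler form $\omega$ and
Ricci form $\rho$, and let $g_1$ be any Riemannian metric on $M$. Put
$g_t=(1-t)g_0+tg_1$, and let $s_t$ be its scalar curvature. Recall that
$[\rho]=-2\pi K$, and that $|\omega|^2=2$ and $\rho^+=s_0\omega/4$ with
respect to $g_0$. The Hermitian bundles
$$V_+=\wedge^{0,0}\oplus\wedge^{0,2},\qquad V_-=\wedge^{0,1}$$
are the spinor bundles of a spin$^c$ structure for $g_0$, whose determinant
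$L$ is the anti-canonical bundle. They serve equally well for $g_t$. Indeed,
let $B_t$ be the positive $g_0$-symmetric endomorphism of $T^*M$ with
$|B_t\xi|_{g_0}=|\xi|_{g_t}$, and let $\xi$ act by the Clifford
multiplication of $B_t\xi$. In a formula involving $t$, all Clifford
products, pointwise norms and self-dual parts refer to $g_t$.

For $\Phi\in V_+$, define a real self-dual form $\sigma(\Phi)$ by requiring
that $\langle\sigma(\Phi),\beta\rangle=\frac14\langle
i\beta\cdot\Phi,\Phi\rangle$ for all real $2$-forms $\beta$. Then
$|\sigma(\Phi)|^2=|\Phi|^4/8$. When $t=0$ and $\Phi=(f,\phi)$, one also has
\begin{equation}\label{om}
\langle\sigma(\Phi),\omega\rangle=\tfrac12(|f|^2-|\phi|^2).
\end{equation}

Given a real $1$-form $a$, add $-ia$ to the Chern connection of $L$. The
resulting connection has curvature $-i(\rho+da)$. Together with $g_t$ it
determines a connection $\nabla_{t,a}=\nabla_{t,0}-\frac i2a$ on $V_+$, and a
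Dirac operator $D_{t,a}$ from $V_+$ to $V_-$. With $\Delta=d^*d$, the
Weitzenb\"ock formula reads
\begin{equation}\label{wb}
\mathrm{Re}\langle D_{t,a}^*D_{t,a}\Phi,\Phi\rangle
=\tfrac12\Delta|\Phi|^2+|\nabla_{t,a}\Phi|^2+\tfrac14s_t|\Phi|^2
-2\langle\rho+da,\sigma(\Phi)\rangle .
\end{equation}
Since $g_0$ is K\"ahler, $\nabla_{0,0}$ is the Levi-Civita connection on
$\wedge^{0,0}\oplus\wedge^{0,2}$, and
$D_{0,0}=\sqrt2(\bar\partial+\bar\partial^*)$.

Fix $\lambda_0>0$ so large that $4\lambda_0+s_0>0$ everywhere, and let
$\lambda_1>0$ be arbitrary. Set
$$\lambda_t=(1-t)\lambda_0+t\lambda_1,\qquad \theta_t=\lambda_t\omega-t\rho .$$
The equations we shall study, for $0\le t\le1$, are
\begin{equation}\label{sw}
D_{t,a}\Phi=0,\qquad (da-\theta_t)^++\sigma(\Phi)=0 .
\end{equation}

Let $X$ be the Banach space of pairs $x=(a,\Phi)$ of Sobolev class $W^{1,5}$
in which $a$ is coclosed with respect to the fixed metric $g_0$. Let
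$Y=L^5(V_-\oplus\wedge^+_{g_0})$. If we identify $\wedge^+_{g_t}$ with
$\wedge^+_{g_0}$ by $B_t$, the left-hand sides of (\ref{sw}) define a smooth
map
$$F:[0,1]\times X\to Y .$$
Write $F_t=F(t,\cdot)$ and $Z=F^{-1}(0)$. Along with the condition that $a$
be coclosed, (\ref{sw}) is a first-order elliptic system whose non-linear
terms are quadratic and of order zero. As $W^{k,5}\subset C^0$ is an algebra
for $k\ge1$, all solutions are smooth, and so are all solutions of the
linearized system at a solution.

Let $\mathcal H$ be the space of $g_0$-harmonic $1$-forms, and $P$ the
orthogonal projection onto it. By Stokes' theorem, $(da)^+=0$ implies $da=0$.
So, on coclosed forms, $a\mapsto(da)^+$ has kernel $\mathcal H$ for every
$t$; by Hodge theory its image is closed and has codimension $b^+$. The
derivative $dF_t$ at any point is a compact perturbation of the direct sum of
this operator and $D_{t,0}$. It is therefore Fredholm. Its real index is
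independent of $t$, and Hodge theory at $t=0$ gives
\begin{equation}\label{ind}
\mathrm{ind}\,dF_t=(b_1-b^+)+2(1-h^{0,1}+h^{0,2})=1,
\end{equation}
because $b_1=2h^{0,1}$ and $b^+=1+2h^{0,2}$.

Finally, let $G$ be the group of maps $u:M\to S^1$ for which
$\ell(u)=-2i\,u^{-1}du$ lies in $\mathcal H$. Then $G=S^1\times\Gamma$, where
$\Gamma$ consists of those $u$ equal to $1$ at a chosen base point, and
$\ell$ identifies $\Gamma$ with the full lattice of forms in $\mathcal H$
with periods in $4\pi\mathbb Z$. The map $F$ is equivariant for the actions
$$u(a,\Phi)=(a+\ell(u),u\Phi)\ \mbox{ on }X,\qquad
u(\psi,\beta)=(u\psi,\beta)\ \mbox{ on }Y.$$
Since $\Gamma$ moves $Pa$ by lattice translations, $G$ acts freely and
properly on $X^*=\{(a,\Phi)\in X:\Phi\not\equiv0\}$.

\begin{xpl}
Take $t=0$, write $\lambda=\lambda_0$, and let $a$ and $\Phi=(f,\phi)$ be
smooth but otherwise arbitrary. Integrating (\ref{wb}), and using
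$\rho^+=s_0\omega/4$ and (\ref{om}), we get
$$\int|D_{0,a}\Phi|^2=\int\Big(|\nabla_{0,a}\Phi|^2+\tfrac12s_0|\phi|^2
-2\langle da,\sigma(\Phi)\rangle\Big).$$
Since $\int\langle da,\omega\rangle=\int da\wedge\omega=0$, we also have
$$\int|(da)^++\sigma(\Phi)-\lambda\omega|^2=\int\Big(|(da)^+|^2
+2\langle da,\sigma(\Phi)\rangle+|\sigma(\Phi)-\lambda\omega|^2\Big),$$
where, by (\ref{om}),
$$|\sigma(\Phi)-\lambda\omega|^2
=\tfrac18|\Phi|^4-\lambda(|f|^2-|\phi|^2)+2\lambda^2
=\tfrac18(|\Phi|^2-4\lambda)^2+2\lambda|\phi|^2 .$$
On adding, the cross terms cancel:
\begin{equation}\label{key}
\|F_0(a,\Phi)\|_{L^2}^2=\int\Big(|\nabla_{0,a}\Phi|^2+|(da)^+|^2
+\tfrac18(|\Phi|^2-4\lambda)^2+\tfrac12(4\lambda+s_0)|\phi|^2\Big).
\end{equation}
All four terms on the right are non-negative. They all vanish at the point
$x_0\in X^*$ given by $a=0$ and $\Phi=(2\sqrt\lambda,0)$, which therefore
solves (\ref{sw}) for $t=0$.
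\end{xpl}

\begin{lem}\label{start}
The zero set of $F_0$ is the single orbit $Gx_0$, and $dF_0$ is surjective
along it.
\end{lem}
\begin{proof}
At a zero of $F_0$, each term of (\ref{key}) vanishes. Hence $\phi=0$ and
$f=2\sqrt\lambda\,u$, where $|u|=1$ and $du=\frac i2au$. Thus $a=\ell(u)$ is
closed as well as coclosed, so $u\in G$ and $(a,\Phi)=ux_0$.

Next, suppose $\dot x=(\dot a,(\dot f,\dot\phi))$ lies in the kernel of
$dF_0$ at $x_0$, and evaluate (\ref{key}) at $x_0+\epsilon\dot x$. The left
side is $O(\epsilon^4)$, so the $\epsilon^2$ coefficient of each term on the
right must vanish. This gives
$$d\dot f=i\sqrt\lambda\,\dot a,\qquad \mathrm{Re}\,\dot f=0,\qquad
\dot\phi=0 .$$
Now $\dot a$ is exact and coclosed, hence zero, and $\dot f$ is an imaginary
constant. The kernel thus has dimension at most $1$, and (\ref{ind}) forces
the cokernel to vanish. Equivariance gives the same along the whole orbit.
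\end{proof}

\begin{lem}\label{cpt}
Any solution of (\ref{sw}) with $\Phi\not\equiv0$ satisfies
\begin{equation}\label{est}
\max|\Phi|^2\le\max\big(2\sqrt2\,|\rho+\theta_t|-s_t\big).
\end{equation}
Moreover, $Z/G$ is compact.
\end{lem}
\begin{proof}
Substitute (\ref{sw}) into (\ref{wb}). At a maximum of $|\Phi|$ we have
$\Delta|\Phi|^2\ge0$, and so
$$0\ge\tfrac14s_t|\Phi|^2+2|\sigma(\Phi)|^2
-2\langle\rho+\theta_t,\sigma(\Phi)\rangle
\ge\tfrac14|\Phi|^2\big(s_t+|\Phi|^2-2\sqrt2\,|\rho+\theta_t|\big).$$
This proves (\ref{est}).

The elliptic estimates that follow are uniform in $t$, since $[0,1]$ is
compact. By (\ref{est}) and (\ref{sw}), $\Phi$ and $(da)^+$ are uniformly
bounded on $Z$. Acting by $\Gamma$, we can move $Pa$ into a fixed bounded
set, and then $a$ is bounded in $W^{1,5}$. The equation
$D_{t,0}\Phi=\frac i2a\cdot\Phi$ next bounds $\Phi$ in $W^{1,5}$. The
quadratic terms of (\ref{sw}) are now bounded in $W^{1,5}$, so $(a,\Phi)$ is
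bounded in $W^{2,5}$. As $Z$ is closed and $W^{2,5}$ embeds compactly in
$W^{1,5}$, it follows that $Z/G$ is compact.
\end{proof}

\begin{lem}\label{bump}
For any $x'=(a',\Phi')\in X^*$ and $y=(\psi,\beta)\in Y$, there is a smooth
$G$-equivariant map $e:X\to Y$ with $e(x')=y$ whose derivative has finite
rank everywhere.
\end{lem}
\begin{proof}
Choose $\chi\in C_c^\infty(\mathcal H)$ equal to $1$ at $0$ and to $0$ at the
other points of $\ell(\Gamma)$. With the $L^2$ product taken complex-linear
in its first argument, set
$$e(a,\Phi)=\Big(\sum_{u\in\Gamma}\chi\big(P(a-a')+\ell(u)\big)\,
\frac{\langle u\Phi,\Phi'\rangle_{L^2}}{\|\Phi'\|^2_{L^2}}\,u^{-1}\psi,\
\beta\Big).$$
The sum is locally finite, and at $x'$ only $u=1$ contributes. It is
$\Gamma$-equivariant by reindexing, and $S^1$-equivariant by linearity in
$\Phi$.
\end{proof}

\begin{thm}\label{exist}
Suppose that $K^2\ge0$ and $K\cdot[\omega]\ge0$. Then, for any $g_1$ and any
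$\lambda_1>0$, equations (\ref{sw}) have a solution at $t=1$ with
$\Phi\not\equiv0$.
\end{thm}
\begin{proof}
If a solution at some $t$ had $\Phi\equiv0$, then $\theta_t-da$ would be
anti-self-dual, and Stokes' theorem would give the contradiction
$$0\ge\int(\theta_t-da)\wedge(\theta_t-da)
=\big(\lambda_t[\omega]+2\pi tK\big)^2\ge\lambda_t^2[\omega]^2>0 .$$
Thus $Z\subset[0,1]\times X^*$, and it remains to show that $Z$ meets
$\{t=1\}$. Assume that it does not.

At any point of $Z$, Lemma \ref{bump} provides finitely many maps $e_j$ whose
values span the cokernel of $dF_t$. This spanning condition is open and
$G$-invariant, so by Lemma \ref{cpt} a single finite list $e_1,\dots,e_N$
works on all of $Z$. For $w\in\R^N$, put
$$\tilde F(t,x,w)=F(t,x)+t\sum_jw_je_j(x).$$
The derivative of $\tilde F$ in $(x,w)$ is Fredholm of index $N+1$. It is
surjective along $Z\times\{0\}$: for $t>0$ by construction, and for $t=0$ by
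Lemma \ref{start}.

Let $W$ be the set of zeros of $\tilde F$ in $[0,1]\times X^*\times\R^N$ at
which this derivative is surjective. By the implicit function theorem, $W$ is
a smooth $(N+2)$-manifold whose boundary is its part over $t=0,1$. Since $G$
acts freely and properly, $W/G$ is an $(N+1)$-manifold with boundary. By
Lemma \ref{start}, the map $w:W/G\to\R^N$ restricts to a diffeomorphism from
the part over $t=0$ onto $\R^N$. Its fiber over $0$ is the compact set $Z/G$.

Choose an open neighborhood $U$ of $Z/G$ in $W/G$ which has compact closure
and misses $\{t=1\}$. The compact set $w(\overline U\setminus U)$ does not
contain $0$, while the open set $w(U\cap\{t=0\})$ does. By Sard's theorem,
$w|_U$ has a regular value outside the first set and inside the second. Its
preimage in $U$ is a compact $1$-manifold with exactly one boundary point,
which is impossible.
\end{proof}

\begin{thm}\label{pos}
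If $(M,J)$ has a K\"ahler form $\omega$ with $K\cdot[\omega]\ge0$, and if
$K^2\ge0$, then no Riemannian metric on $M$ has positive scalar curvature.
\end{thm}
\begin{proof}
Suppose that $g_1$ has $s_1>0$. As $\rho+\theta_1=\lambda_1\omega$, the right
side of (\ref{est}) is negative at $t=1$ once $\lambda_1$ is small enough.
This contradicts Theorem \ref{exist}.
\end{proof}

\section{Canonical Classes and Scalar Curvature}

Recall that $K$ is called {\em nef} on a projective surface if $K\cdot C\ge0$
for every curve $C$. We quote four standard facts of complex geometry.
\begin{description}
\item{(i)} (Adjunction \cite{bpv}.) An irreducible curve $C$ on a smooth
compact surface has $K\cdot C+C^2\ge-2$, with equality only if $C$ is smooth
and rational.
\item{(ii)} (Kodaira \cite{kod}.) A compact K\"ahler manifold with no
non-zero holomorphic $2$-form is projective.
\item{(iii)} (Mori \cite{mori}.) A smooth projective surface on which $K$ is
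not nef is non-minimal, ruled, or $\CP_2$.
\item{(iv)} (Kleiman \cite{kle}.) On a smooth projective surface with $K$
nef, $K^2\ge0$.
\end{description}
They have the following well-known consequence.

\begin{lem}\label{nef}
Let $(M,J)$ be a minimal surface of K\"ahler type which is neither ruled nor
$\CP_2$. Then $K^2\ge0$, and $K\cdot[\omega]\ge0$ for some K\"ahler form
$\omega$.
\end{lem}
\begin{proof}
If $M$ is projective, then $K$ is nef by (iii), and $K^2\ge0$ by (iv). The
restriction $\omega$ of the Fubini-Study form represents a positive multiple
of a hyperplane section, so $K\cdot[\omega]\ge0$.

Otherwise, (ii) supplies a non-zero holomorphic $2$-form. Its divisor
$\sum n_jC_j$, with $n_j>0$ and possibly empty, represents $K$. Hence
$K\cdot[\omega]\ge0$ for every K\"ahler form. If some $K\cdot C_j$ were
negative, then $n_jC_j^2\le K\cdot C_j<0$, and (i) would make $C_j$ a smooth
rational curve with $C_j^2=-1$. Minimality excludes this, so
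$K^2=\sum n_jK\cdot C_j\ge0$.
\end{proof}

For the converse direction we use Yau's metrics \cite{yau}, and include the
verification.

\begin{prop}[Yau]\label{ruled}
Every ruled surface carries a K\"ahler metric of positive scalar curvature.
\end{prop}
\begin{proof}
Such a surface has the form $\varpi:\mathbb P(E)\to C$ for a rank-$2$
holomorphic bundle $E$ \cite[V.4]{bpv}. A Hermitian metric on $E$ induces one
on $\mathcal O(1)$, whose curvature form $\tau$ is a closed real $(1,1)$-form
restricting to a Fubini-Study form on each fiber. Let $\eta$ be the pull-back
of a K\"ahler form on $C$. Then $\Omega=\tau\wedge\eta$ is a volume form, and
$\omega_\epsilon=\eta+\epsilon\tau$ satisfies
$$\omega_\epsilon^2=2\epsilon(1+\epsilon v)\,\Omega,\qquad
v=\tau^2/(2\Omega).$$
For small $\epsilon>0$, the form $\omega_\epsilon$ has positive square and is
positive on the fibers, so it is K\"ahler. Its Ricci form is
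$\rho_\epsilon=\rho_\Omega-i\partial\bar\partial\log(1+\epsilon v)$, where
$\rho_\Omega$ is the Ricci form of the volume form $\Omega$. On each fiber,
$\rho_\Omega$ restricts to the Ricci form of a round metric, which is
positive. Hence, uniformly as $\epsilon\to0$,
$$\rho_\epsilon\wedge\omega_\epsilon\longrightarrow\rho_\Omega\wedge\eta>0 .$$
The scalar curvature $4\rho_\epsilon\wedge\omega_\epsilon/\omega_\epsilon^2$
is therefore positive for small $\epsilon$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Lemma \ref{nef} and Theorem \ref{pos} give (a)~$\Rightarrow$~(c).
Proposition \ref{ruled}, together with the Fubini-Study metric on $\CP_2$,
gives (c)~$\Rightarrow$~(b). The implication (b)~$\Rightarrow$~(a) is
trivial.\hfill\rule{.5em}{1em}

\medskip
Minimality was used only in Lemma \ref{nef}. LeBrun \cite{leb} conjectured
that it can be dropped if blow-ups are allowed in (c). That conjecture, which
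we do not reprove, is now a theorem: (a)~$\Rightarrow$~(c) is due to
Friedman-Morgan \cite{FM}, and (c)~$\Rightarrow$~(b) to Brown \cite{bro}.

\end{document}
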